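\documentclass[11pt,oneside]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\B}{\boldsymbol{\beta}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\floor}[1]{\lfloor#1\rfloor}
\newcommand{\Int}{[\![0,p-1]\!]}

\title{A short proof of Schmidt's theorem for alternate bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\B=(\beta_0,\ldots,\beta_{p-1})$ be an alternate base with product $\beta$. We give a short proof of the following theorem of Charlier, Cisternino and Kreczman, in the sharper form due to Masáková and Pelantová. If every rational in $[0,1)$ has an ultimately periodic $\B$-expansion, then $\beta$ is a Pisot or Salem number and $\Q(\beta)$ contains every $\beta_i$. In the other direction, if $\beta$ is a Pisot number and $\Q(\beta)$ contains every $\beta_i$, then the ultimately periodic expansions are those of the elements of $\Q(\beta)\cap[0,1)$. The earlier proofs of the first statement use polynomial matrices together with either the Perron--Frobenius theorem or a consequence of the prime number theorem. Ours uses one inequality on finite orbits and a linear projection onto $\Q(\beta)$. It also gives all the conclusions of that statement, except the integrality of $\beta$, as soon as the rationals with an ultimately periodic expansion are dense in some interval.
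\end{abstract}

\maketitle

\section{Introduction}

Expansions in a real base $\beta>1$ go back to Rényi~\cite{Renyi}. When $\beta$ is an integer, the numbers with an ultimately periodic expansion are the rationals, and it is natural to ask what remains of this fact for other bases. The answer involves two classes of real algebraic integers $\beta>1$. Such a number is a \emph{Pisot number} if its other Galois conjugates lie in the open unit disc, and a \emph{Salem number} if they lie in the closed unit disc and at least one is on its boundary. Bertrand~\cite{Bertrand} and Schmidt~\cite{Schmidt} proved that, in a Pisot base, every element of $\Q(\beta)\cap[0,1)$ has an ultimately periodic expansion. Schmidt also proved that only a Pisot or Salem base can give ultimately periodic expansions to all the rationals of $[0,1)$.

This note concerns the same question when several bases are used in turn, as in~\cite{CD,CC}. An \emph{alternate base} is a tuple $\B=(\beta_0,\ldots,\beta_{p-1})$ of real numbers greater than $1$, extended to a sequence by $\beta_{n+p}=\beta_n$. We write $\beta=\beta_0\cdots\beta_{p-1}$ and $\Int=\{0,\ldots,p-1\}$. The \emph{digits} $\varepsilon_n$ and the \emph{remainders} $r_n\in[0,1)$ of a number $x\in[0,1)$ are given by
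\[
	r_0=x,\qquad \varepsilon_n=\floor{\beta_nr_n},\qquad r_{n+1}=\beta_nr_n-\varepsilon_n.
\]
The sequence $(\varepsilon_n)_{n\in\N}$ is the \emph{$\B$-expansion} of $x$, and $\Per(\B)$ is the set of those $x\in[0,1)$ for which it is ultimately periodic. Our purpose is to give a simple proof of the following result.

\begin{theorem}[\cite{CCK,MP}]
\label{Thm:main}
The following hold for every alternate base $\B=(\beta_0,\ldots,\beta_{p-1})$ with product $\beta$.
\begin{enumerate}
\item If $\Per(\B)$ contains $\Q\cap[0,1)$, then every $\beta_i$ lies in $\Q(\beta)$ and $\beta$ is a Pisot or Salem number.
\item If every $\beta_i$ lies in $\Q(\beta)$ and $\beta$ is a Pisot number, then $\Per(\B)=\Q(\beta)\cap[0,1)$.
\end{enumerate}
\end{theorem}

Charlier, Cisternino and Kreczman~\cite[Theorem~1]{CCK} obtained this theorem with a stronger hypothesis in the first item: they required periodicity in all $p$ cyclic shifts of $\B$. Masáková and Pelantová~\cite{MP} then showed that $\B$ alone is enough. The statement above therefore contains that of~\cite{CCK}.

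In both papers, most of the work goes into showing that $\beta$ is an algebraic integer and that $\beta_i\in\Q(\beta)$, and this is done by encoding $p$ periodic expansions in a $p\times p$ matrix of polynomials. In~\cite{CCK}, which adapts an argument from~\cite{CCMP}, the determinant gives the first property and the Perron--Frobenius theorem gives the second. In~\cite{MP}, the determinant is controlled by a count of degrees and the rank by diagonal dominance, while integrality is obtained from two families of prime denominators supplied by the prime number theorem. Both proofs end with a separate argument, going back to~\cite{Schmidt}, which excludes large conjugates by applying a field embedding to rationals lying just to the right of a number with a finite expansion.

Our observation is that this last argument makes the matrices unnecessary. It does not need $\beta$ to be algebraic, and it does not need a field embedding: a $\Q$-linear map compatible with multiplication by $\beta$ will do (Proposition~\ref{Pro:key}). Applied to a linear projection onto $\Q(\beta)$, it gives $\beta_i\in\Q(\beta)$. Applied to the embeddings of $\Q(\beta)$, it shows both that $\beta$ is algebraic and that no other conjugate has modulus greater than $1$. Integrality comes last, from the orbit of a single fraction $1/q$. The second item is proved by the classical argument of Bertrand and Schmidt, versions of which appear in~\cite[Proposition~24]{CCMP} and~\cite{CPR}. We claim no novelty for it, but we write it out, so that no result from the cited papers is used in our proofs.

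A few more lines give a local version of the first item.

\begin{theorem}
\label{Thm:local}
Let $\B$ be an alternate base with product $\beta$, and let $I\subseteq(0,1)$ be a non-empty open interval.
\begin{enumerate}
\item If $\Per(\B)\cap\Q\cap I$ is dense in $I$, then every $\beta_i$ lies in $\Q(\beta)$, and $\beta$ is an algebraic number whose other conjugates have modulus at most $1$.
\item If $\Q\cap I\subseteq\Per(\B)$, then $\beta$ is moreover an algebraic integer.
\end{enumerate}
\end{theorem}

The first item contains the nowhere density result~\cite[Theorem~3]{CCK}, in which $\beta$ is assumed to be an algebraic integer and the $\beta_i$ are assumed to lie in $\Q(\beta)$. For intervals with left endpoint $0$, the second item is proved in~\cite[Section~3]{MP}.

Section~\ref{Sec:prepa} sets up the notation and proves Proposition~\ref{Pro:key}. The proof of Theorem~\ref{Thm:main} is completed in Section~\ref{Sec:main}, and Theorem~\ref{Thm:local} is proved in Section~\ref{Sec:local}. Section~\ref{Sec:p=1} comments on the case $p=1$, and Section~\ref{Sec:open} records two questions.

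\section{Preparatory results}
\label{Sec:prepa}

\subsection{Reading $p$ digits at a time}

As in~\cite{CCD,CCK}, we group the steps of the algorithm in blocks of length $p$. Define $T\colon[0,1)\to[0,1)$ by $T(x)=r_p(x)$. The map $T$ deletes the first $p$ digits of an expansion, and
\[
	T(x)=\beta x-\eta(x),
	\qquad\text{where}\qquad
	\eta(x)=\beta\sum_{i=0}^{p-1}\varepsilon_i(x)u_i
	\quad\text{and}\quad
	u_i=\frac{1}{\beta_0\cdots\beta_i}.
\]
The digits are bounded, so the set $D$ of values of $\eta$ is finite. The expansion of $u_i$ is $0^i1000\cdots$, and $T(u_i)=0=T(0)$ for all $i\in\Int$. By induction,
\begin{equation}
\label{Eq:iterate}
	T^m(x)=\beta^mx-\sum_{j=0}^{m-1}\beta^{m-1-j}\,\eta(T^j(x)).
\end{equation}
In particular,
\begin{equation}
\label{Eq:affine}
	T^m(x)-T^m(y)=\beta^m(x-y)
	\quad\text{if $x$ and $y$ share their first $mp$ digits.}
\end{equation}

The next two facts are standard; the first is contained in~\cite[Proposition~4]{CCK}.

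\begin{lemma}
\label{Lem:basic}
Let $x\in[0,1)$.
\begin{enumerate}
\item We have $x\in\Per(\B)$ if and only if the orbit $\{T^m(x):m\in\N\}$ is finite.
\item For each $m\in\N$, we have $T^m(x+h)=T^m(x)+\beta^mh$ for all small enough $h\ge0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The expansion of $x$ is ultimately periodic if and only if the points $T^m(x)$ have finitely many distinct expansions. Two points with the same expansion are equal, because the left-hand side of~\eqref{Eq:affine} is bounded as $m\to\infty$. This proves the first item.

The floor function is constant on a right neighbourhood of every real number. By induction on $n$, the numbers $x$ and $x+h$ thus share their first $n$ digits for all small enough $h\ge0$. The second item now follows from~\eqref{Eq:affine}.
\end{proof}

\subsection{Linear forms on finite orbits}

Let $K=\Q(\beta)$, where $\beta$ may for now be transcendental, and let
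\[
	V=Ku_0+\cdots+Ku_{p-1}\subseteq\R.
\]
This finite-dimensional $K$-vector space contains $D$ and $1=\beta u_{p-1}$. Hence it contains the orbit of every rational in $[0,1)$. We call a $\Q$-linear map $\lambda\colon V\to\CC$ an \emph{expanding form} if $\lambda(1)=1$ and there is $\gamma\in\CC$ with $|\gamma|>1$ such that
\[
	\lambda(\beta v)=\gamma\lambda(v)\quad\text{for all }v\in V.
\]

\begin{proposition}
\label{Pro:key}
Let $a\in V\cap[0,1)$ be a limit from the right of elements of $\Per(\B)\cap\Q$, and suppose that $T^k(a)=0$ for some $k$. Then $\lambda(a)=a$ for every expanding form $\lambda$.
\end{proposition}

\begin{proof}
Let $C$ be the maximum of $|\lambda|$ on $D$, and let $x\in\Per(\B)\cap\Q$. The orbit of $x$ is finite, so it has a point $y$ at which $|\lambda|$ is largest. From $\beta y=T(y)+\eta(y)$ we get $|\gamma|\,|\lambda(y)|\le|\lambda(y)|+C$. Thus $|\lambda|\le C/(|\gamma|-1)$ on the whole orbit.

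Fix $m\ge k$. If $x\ge a$ is close enough to $a$, then $T^m(x)=\beta^m(x-a)$ by Lemma~\ref{Lem:basic}. Since $x$ is rational, we have $\lambda(x)=x$, and so
\[
	|\gamma|^m\,|x-\lambda(a)|=|\lambda(T^m(x))|\le\frac{C}{|\gamma|-1}.
\]
Letting $x$ tend to $a$ gives $|\gamma|^m\,|a-\lambda(a)|\le C/(|\gamma|-1)$. This holds for all $m\ge k$, which forces $\lambda(a)=a$.
\end{proof}

\section{Proof of Theorem~\ref{Thm:main}}
\label{Sec:main}

\begin{proof}[Proof of the first item]
Assume that $\Q\cap[0,1)\subseteq\Per(\B)$. Since $T(u_i)=0$, Proposition~\ref{Pro:key} gives
\begin{equation}
\label{Eq:fixed}
	\lambda(u_i)=u_i\quad\text{for every expanding form $\lambda$ and every $i\in\Int$.}
\end{equation}

\emph{Step 1: the bases lie in $K$.}
Choose a $K$-linear map $\pi\colon V\to K$ with $\pi(1)=1$. It is an expanding form with $\gamma=\beta$, so $u_i=\pi(u_i)\in K$ for all $i$. Hence $V=K$, and $K$ contains $\beta_0=1/u_0$ and $\beta_i=u_{i-1}/u_i$ for $1\le i\le p-1$.

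\smallskip
\emph{Step 2: $\beta$ is algebraic and its other conjugates have modulus at most $1$.}
Otherwise, there is a field embedding $\psi\colon K\to\CC$ with $\psi(\beta)\ne\beta$ and $|\psi(\beta)|>1$: send $\beta$ to $-\beta$ if it is transcendental, and to another conjugate of modulus greater than $1$ if it is algebraic. Then $\psi$ is an expanding form that moves $u_{p-1}=1/\beta$, contrary to~\eqref{Eq:fixed}.

\smallskip
\emph{Step 3: $\beta$ is an algebraic integer.}
Let $R=\Z[1/\beta]$, and note that $\beta^jR\subseteq\beta^{j+1}R$ for all $j$. As $\beta$ is algebraic, we have $D\subseteq K=\Q[1/\beta]$, so $qD\subseteq R$ for some integer $q\ge2$. Let $b$ be an integer such that $x=b/q\in\Per(\B)$, and take $n<m$ with $T^n(x)=T^m(x)$. By~\eqref{Eq:iterate}, both $qT^n(x)$ and $b\beta^m-qT^m(x)$ lie in $\beta^{m-1}R$. So does their sum $b\beta^m$. We have shown that
\begin{equation}
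\label{Eq:integral}
	b/q\in\Per(\B)\implies b\beta\in R.
\end{equation}
Taking $b=1$ gives $\beta=c_0+c_1\beta^{-1}+\cdots+c_s\beta^{-s}$ with $c_j\in\Z$. Multiplied by $\beta^s$, this is a monic equation for $\beta$. Together with Step~2, it shows that $\beta$ is a Pisot or Salem number.
\end{proof}

\begin{proof}[Proof of the second item]
By hypothesis, $D\subseteq K$. If $x\in\Per(\B)$, then $T^n(x)=T^m(x)$ for some $n<m$. By~\eqref{Eq:iterate} we get $(\beta^m-\beta^n)x\in K$, so $x\in K$.

Conversely, let $x\in K\cap[0,1)$. Choose an integer $q\ge1$ such that $\Z[\beta]$ contains $qx$ and $qD$. By~\eqref{Eq:iterate}, the numbers $z_m=qT^m(x)\in[0,q)$ are algebraic integers of $K$. Every embedding $\psi\colon K\to\CC$ other than the identity has $|\psi(\beta)|<1$, so~\eqref{Eq:iterate} also gives
\[
	|\psi(z_m)|\le|\psi(qx)|+\frac{\max_{d\in D}|\psi(qd)|}{1-|\psi(\beta)|}.
\]
The polynomials $\prod_\psi(X-\psi(z_m))$, where $\psi$ runs over all embeddings of $K$, are thus monic of degree $[K:\Q]$, with integer coefficients bounded independently of $m$. There are finitely many such polynomials, hence finitely many values $z_m$. By Lemma~\ref{Lem:basic}, $x\in\Per(\B)$.
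\end{proof}

\section{Proof of Theorem~\ref{Thm:local}}
\label{Sec:local}

The idea is to place scaled copies of the numbers $u_i$ inside $I$.

\begin{proof}[Proof of Theorem~\ref{Thm:local}]
Some point of $I$ has a zero remainder. If not, an induction on $n$ shows that $\beta_nr_n$ is an affine function on $I$ that avoids the integers, so that $\varepsilon_n$ is constant on $I$. All points of $I$ would then have the same expansion, which~\eqref{Eq:affine} forbids. So we may fix $a\in I$ and $k\in\N$ with $T^k(a)=0$. By~\eqref{Eq:iterate}, we have $a\in V$.

Let $i\in\Int$ and $a_m=a+\beta^{-m}u_i\in V$. For all large $m\ge k$, we have $a_m\in I$, and $T^k(a_m)=\beta^{k-m}u_i$ by Lemma~\ref{Lem:basic}. Since $T(y)=\beta y$ whenever $0\le\beta y<1$, it follows that $T^m(a_m)=u_i$ and $T^{m+1}(a_m)=0$.

Suppose that $\Per(\B)\cap\Q\cap I$ is dense in $I$, and let $\lambda$ be an expanding form. By Proposition~\ref{Pro:key}, it fixes $a$ and $a_m$ for all large $m$, hence also their difference. This means that
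\[
	\lambda(u_i)=(\gamma/\beta)^m\,u_i\quad\text{for all large }m.
\]
Comparing two consecutive values of $m$ gives $\gamma=\beta$ and $\lambda(u_i)=u_i$. So~\eqref{Eq:fixed} holds. Steps~1 and~2 of Section~\ref{Sec:main} use nothing else, and the first item follows.

Suppose now that $\Q\cap I\subseteq\Per(\B)$. By the first item, we can choose $q$ as in Step~3. After replacing $q$ by a large multiple, we may assume that $I$ contains two fractions $b/q$ and $(b+1)/q$. By~\eqref{Eq:integral}, the ring $R$ contains $b\beta$ and $(b+1)\beta$. Hence $\beta\in R$, and $\beta$ is an algebraic integer as before.
\end{proof}

\begin{remark}
\label{Rem:rational}
Density alone does not imply integrality. If all the $\beta_i$ are rational, then the points whose orbit reaches $0$ are rational by~\eqref{Eq:iterate}, and they are dense in $[0,1)$ by the first paragraph of the proof. This applies, for example, to $p=1$ and $\beta=3/2$.
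\end{remark}

\section{The case of a single real base}
\label{Sec:p=1}

When $p=1$, Step~1 is empty, and since $D\subseteq\Z$ we may take $q=2$ in Step~3. What remains of our proof of the first item of Theorem~\ref{Thm:main} is essentially the argument of~\cite[Section~5]{CCK}, with a maximum over a finite orbit in place of conjugated series. Passing from one base to $p$ bases therefore takes only two additions: the projection $\pi$, evaluated at the points $u_i$, and a common denominator for $D$.

The test points and the denominator have precedents in~\cite{MP}. The matrices of that paper are built from rationals just to the right of the points $\beta^{-n}u_i$. A common denominator for $D$ is used there once integrality is known, to show that pure periodicity of all small rationals forces $\beta$ to be a unit. We have not seen the projection used for this problem before.

\section{Open questions}
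\label{Sec:open}

Our bounds on orbits involve a division by $|\gamma|-1$ or by $1-|\psi(\beta)|$, so they say nothing about conjugates on the unit circle. In particular, they do not bear on Schmidt's conjecture~\cite{Schmidt} that the second item of Theorem~\ref{Thm:main} holds for Salem numbers when $p=1$, nor on its analogue for alternate bases raised in~\cite{CCK}.

One may also ask for a converse to the first item of Theorem~\ref{Thm:local}. Suppose that $\beta$ is algebraic, that its other conjugates have modulus at most $1$, and that every $\beta_i$ lies in $\Q(\beta)$. Must $\Per(\B)\cap\Q$ be dense in some interval? The answer is yes when $\beta$ is a Pisot number, by Theorem~\ref{Thm:main}, and when $\beta$ is rational, by Remark~\ref{Rem:rational}. We do not know it in general.

\begin{thebibliography}{10}

\bibitem{Bertrand}
A.~Bertrand.
Développements en base de Pisot et répartition modulo~$1$.
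\emph{C. R. Acad. Sci. Paris Sér. A-B}, 285:A419--A421, 1977.

\bibitem{CD}
J.~Caalim and S.~Demegillo.
Beta Cantor series expansion and admissible sequences.
\emph{Acta Polytech.}, 60:214--224, 2020.

\bibitem{CC}
É.~Charlier and C.~Cisternino.
Expansions in Cantor real bases.
\emph{Monatsh. Math.}, 195:585--610, 2021.

\bibitem{CCD}
É.~Charlier, C.~Cisternino, and K.~Dajani.
Dynamical behavior of alternate base expansions.
\emph{Ergodic Theory Dynam. Systems}, 43:827--860, 2023.

\bibitem{CCK}
É.~Charlier, C.~Cisternino, and S.~Kreczman.
On periodic alternate base expansions.
\emph{J. Number Theory}, 254:184--198, 2024. arXiv:2206.01810.

\bibitem{CCMP}
É.~Charlier, C.~Cisternino, Z.~Masáková, and E.~Pelantová.
Spectrum, algebraicity and normalization in alternate bases.
\emph{J. Number Theory}, 249:470--499, 2023. arXiv:2202.03718.

\bibitem{CPR}
É.~Charlier, P.~Popoli, and M.~Rigo.
Computing expansions in infinitely many Cantor real bases via a single transducer.
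arXiv:2507.04848, 2025.

\bibitem{MP}
Z.~Masáková and E.~Pelantová.
Periodicity and pure periodicity in alternate base systems.
\emph{Res. Number Theory}, 10(3), 2024. arXiv:2402.01367.

\bibitem{Renyi}
A.~Rényi.
Representations for real numbers and their ergodic properties.
\emph{Acta Math. Acad. Sci. Hungar.}, 8:477--493, 1957.

\bibitem{Schmidt}
K.~Schmidt.
On periodic expansions of Pisot numbers and Salem numbers.
\emph{Bull. London Math. Soc.}, 12:269--278, 1980.

\end{thebibliography}

\end{document}
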